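\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\bH}{\mathbf{H}}
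\newcommand{\Hth}{\mathbf{H}_{\mathrm{th}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lk}[1]{^{\langle #1\rangle}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Non-Abelian Differential Cohomology\\ and the Exact Range of Skeletal Parallel Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalbi associated with a manifold $M$ a simplicial presheaf $\M_k$ of $k$-thin simplices and identified $H^k_\infty(\M_k,U(1))$ with the group of differential characters. We prove the non-abelian version in every dimension and over every diffeological space $X$. If $\G$ is a $k$-group of Lie type, for example a simplicial Lie group with homotopy in degrees below $k$, then parallel transport is a weak equivalence from the space of $\G$-bundles with fake-flat connection on $X$ to the derived mapping space $\Map(\X_k,B\G)$. We deduce Scalbi's conjecture on Lie crossed modules.

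We also find the exact range. For an $n$-group of Lie type, transport is an equivalence on all manifolds if and only if the homotopy sheaves of $B\G$ above degree $k$ are discrete. The obstruction is an embedding of $\Omega^k(M)$ into $H^{k+1}_\infty(\M_k,U(1))$, given by an entropy integral, whose non-zero classes come from no connection.
\end{abstract}

\section{Introduction}

Think of a connection as a rule for crossing infinitesimal simplices, and of parallel transport as a rule for crossing finite ones. To pass from the first to the second, one cuts a path into small pieces and multiplies. The two routes around a triangle will then give different answers in general, but they agree if the triangle sweeps out no area. A connection with forms up to degree $k$ ought therefore to be the same as a coherent transport along the simplices that locally factor through $\R^k$. This paper decides for which structure groups that is true.

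Scalbi \cite{Sca} made the idea precise using Kihara's skeletal diffeologies. For a diffeological space $Y$, let $Y_k$ carry the diffeology generated by the plots of dimension at most $k$, and let $S_e(Y)_n=C^\infty(\A^n,Y)$ be the singular complex on the affine simplices $\A^n$. Writing $D(U,X)$ for the function space, one obtains a simplicial presheaf on Cartesian spaces
\[
\X_k(U)=S_e\bigl(D(U,X)_k\bigr),
\]
denoted by $\M_k$ when $X$ is a manifold $M$. The main theorem of \cite{Sca} is an isomorphism
\begin{equation}\label{eq:scalbi}
H^k_\infty(\M_k,U(1))\cong\hat H^{k+1}(M;\Z)
\end{equation}
with the Cheeger--Simons differential characters.

We replace $U(1)$ by an \emph{$n$-group of Lie type} $\G$ (Definition \ref{def:lie}). This is a condition on the homotopy sheaves of $B\G$. It holds for Lie groups, Lie crossed modules, all simplicial Lie groups with finitely many non-trivial homotopy sheaves, and the string $2$-group. Let $\Conn_k(X,\G)$ be the space of $\G$-bundles on $X$ with a fake-flat connection in form degrees up to $k$ (Definition \ref{def:conn}). It specializes to principal connections, to the cocycles of Schreiber--Waldorf, and to the Deligne complex
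\[
\cD_k=\bigl[\,C^\infty(-,U(1))\to\Omega^1\to\cdots\to\Omega^k\,\bigr].
\]

\begin{maintheorem}\label{thm:A}
Let $k\geq1$ and let $\G$ be an $n$-group of Lie type.
\begin{enumerate}[label=(\arabic*)]
\item If $n\leq k$, then for every diffeological space $X$ parallel transport is a natural weak equivalence
\[
\tra\colon\Conn_k(X,\G)\xrightarrow{\ \simeq\ }\Map(\X_k,B\G).
\]
\item For arbitrary $n$, the map $\tra$ is defined whenever $X$ is a manifold, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the sheaf $\pi_jB\G$ is constant for every $j>k$;
\item $\tra$ is a weak equivalence for every manifold;
\item $\tra$ is a weak equivalence for $\R^k$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

In particular $H^m_\infty(\X_k,U(1))\cong\mathbb H^m(X,\cD_k)$ for all $m\leq k$ and all diffeological spaces $X$. For a manifold and $m=k$ this is \eqref{eq:scalbi}, which our proof does not use.

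The second result is the conjecture that closes \cite[Chapter 7]{Sca}. It concerns the simplicial presheaf
\[
\M_{1,2}(U)_n=C^\infty\bigl(\A^n,D(\A^n,D(U,M)_2)_1\bigr)
\]
and the set $\hat H^2(M,\fG)$ of isomorphism classes of transport $2$-functors with structure $2$-group $\fG$.

\begin{maintheorem}\label{thm:B}
For every manifold $M$ and every Lie crossed module $\fG$ there are natural bijections
\[
\hat H^2(M,\fG)\cong H^1_\infty(\M_2,\fG)\cong H^1_\infty(\M_{1,2},\fG).
\]
\end{maintheorem}

One would hope that $\M_k$ computes the hypercohomology of $\cD_k$ in all degrees. This fails in the first degree not covered by Theorem \ref{thm:A}, on every manifold of dimension at least $k$.

\begin{maintheorem}\label{thm:C}
For every $k\geq1$ and every manifold $M$ there is a natural injective homomorphism
\[
H^{k+2}(M;\Z)\oplus\Omega^k(M)\hookrightarrow H^{k+1}_\infty(\M_k,U(1)).
\]
The first summand is the image of $\mathbb H^{k+1}(M,\cD_k)$ under parallel transport.
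\end{maintheorem}

The proof of Theorem \ref{thm:A} has three parts. A connectivity estimate reduces it to Cartesian spaces. There, the Postnikov tower of $B\G$ reduces it to two statements of calculus, one about real coefficients and one about a single Lie group. Finally, the classes of Theorem \ref{thm:C} show that condition (a) is necessary.

\subsection{Motivation and Earlier Work}

The description of connections by their transport goes back to Barrett \cite{Bar} and Caetano--Picken \cite{CP}. In dimension two it is due to Baez--Schreiber \cite{BS} and Schreiber--Waldorf \cite{SW11,SW13}, and Waldorf \cite{Wal} treats abelian bundles and gerbes on diffeological spaces. These authors use path groupoids and define thinness by a rank condition. Our theorem for $k\leq2$ is the skeletal counterpart of their results. Higher holonomies have been constructed by Faria Martins--Picken \cite{FMP} in dimension three, by Kapranov \cite{Kap}, and by Holtrop--Pedregal \cite{HP} for graded vector bundles. Beyond dimension two we know of no earlier theorem that identifies non-abelian connections with all smooth transports.

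On the infinitesimal side, Bunk--M\"uller--Nuiten--Szabo \cite{BMNS} define $p$-form connections on general $\infty$-bundles by means of a truncated de Rham stack in derived geometry. A different approach is given in \cite{BJJ}. Our definition of a connection follows the idea of \cite{BMNS}, but implements it with the infinitesimal simplices of Kock \cite{Koc} and Breen--Messing \cite{BM01,BM05}. The Postnikov argument reflects the known principle that fake-flat connections are locally abelian \cite{Gas}.

\subsection{Outline}

Section \ref{sec:local} collects the homotopy theory we need, and Section \ref{sec:gauge} defines structure groups and connections. Section \ref{sec:transport} constructs parallel transport and proves the positive statements of Theorem \ref{thm:A}. Section \ref{sec:crossed} proves Theorem \ref{thm:B}. Section \ref{sec:entropy} proves Theorem \ref{thm:C} and completes Theorem \ref{thm:A}. Section \ref{sec:outlook} lists what remains open.

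\section{Local Homotopy Theory}\label{sec:local}

This section fixes conventions and proves two formal lemmas. The main references are \cite{Sch,NSS} and \cite[Chapter 4]{Sca}. Manifolds are finite-dimensional, paracompact and without boundary.

\subsection{Stacks and Infinitesimal Thickenings}

Let $\bH$ be the $\infty$-topos of stacks on the site $\Cart$ of Cartesian spaces with good open covers. It is presented by the local model structure on simplicial presheaves. On this site the local and \v Cech-local weak equivalences agree, and they can be tested on stalks at the origin of the spaces $\R^d$.

We write $\Map$ for derived mapping spaces, and set $H^m_\infty(Y,A)=\pi_0\Map(Y,K(A,m))$ and $H^1_\infty(Y,\G)=\pi_0\Map(Y,B\G)$. The sheaf of smooth real functions is $\cO$. A map $f$ is an \textbf{$F$-equivalence} if $\Map(f,F)$ is a weak equivalence. A map of spaces is \textbf{$r$-connected} if it is bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$.

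A \textbf{thickened Cartesian space} is a product $S=U\times\mathrm{Spec}\,W$ of a Cartesian space and the spectrum of a Weil algebra. Morphisms are dual to the maps of $C^\infty$-rings $C^\infty(U)\otimes W$, and covers are induced by good covers of $U$. Let $\Hth$ be the $\infty$-topos of stacks on this site. We use three standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item On both sites constant presheaves are stacks, because a good cover of a Cartesian space has contractible nerve.
\item For a Lie group $L$ one has $BL(S)\simeq B(L(S))$, and $K(L,j)(S)\simeq K(L(S),j)$ if $L$ is abelian. Indeed, $L(S)$ consists of the smooth maps from the contractible manifold $U$ to the Lie group $L(\mathrm{Spec}\,W)$.
\item The inclusion of sites extends to a fully faithful functor $\bH\to\Hth$ that preserves colimits, finite products, manifolds and constant stacks.
\end{enumerate}

We regard $\bH$ as a subcategory of $\Hth$. A fibre sequence over a pointed connected base has the form $\Phi\to\Phi\hq\G\to B\G$, and is built from products and colimits. By (S3) it therefore remains a fibre sequence in $\Hth$. These are the only limits, other than products, that we move from $\bH$ to $\Hth$.

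An object $Y$ has \textbf{trivial shape} if $K\to\Map(Y,K)$ is a weak equivalence for every space $K$, viewed as a constant stack. By (S1) this holds for representables, hence also for realizations of simplicial objects of the site.

\begin{lemma}\label{lem:fibre}
Let $\Phi\to E\to F$ be a fibre sequence of pointed stacks with $F$ connected, and let $f\colon Y'\to Y$ be a map.
\begin{enumerate}[label=(\arabic*)]
\item If $f$ is an $E$- and an $F$-equivalence, it is a $\Phi$-equivalence.
\item If $f$ is a $\Phi$- and an $F$-equivalence and $\Map(Y,F)$ is connected, then $f$ is an $E$-equivalence.
\item Suppose that $\Phi$ is constant and that $Y$ and $Y'$ have trivial shape. Then $\Map(Y,E)\to\Map(Y,F)$ is surjective on $\pi_0$, and $f$ is an $E$-equivalence if and only if it is an $F$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow by comparing fibre sequences of mapping spaces. For the third, (S1) shows that the stack $\mathrm{Aut}(\Phi)$ is constant. The $\Phi$-bundle $E\to F$ is pulled back from the universal one \cite{NSS}, which is a map of constant stacks. Hence
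\[
\Map(Y,E)\simeq\Map(Y,F)\times_{B\mathrm{Aut}(\Phi)}\bigl(\Phi\hq\mathrm{Aut}(\Phi)\bigr),
\]
and likewise for $Y'$. So $\Map(f,E)$ is the pullback of $\Map(f,F)$ along a map with non-empty fibres $\Phi$. Both assertions follow.
\end{proof}

\subsection{The Singular Complex of a Simplicial Presheaf}

For a simplicial presheaf $T$ on $\Cart$, let $S_e(T)$ be the diagonal of the bisimplicial set $T(\A^\bullet)$.

\begin{lemma}\label{lem:conn}
Let $f\colon T'\to T$ be a map of simplicial presheaves on $\Cart$.
\begin{enumerate}[label=(\arabic*)]
\item If $f$ is a local weak equivalence, then $S_e(f)$ is a weak equivalence.
\item Suppose that $f(P)$ is a weak equivalence whenever $\dim P\leq k$, and that $f$ is locally surjective on $\pi_0$. Then $S_e(f)$ is $(k+1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is well known, see \cite{Bun}. The functor $S_e$ preserves homotopy colimits and takes Cartesian spaces to contractible spaces. It thus takes the \v Cech nerve of a good cover of a Cartesian space to the nerve of that cover, which is contractible.

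For (2), let $T''(P)\subset T(P)$ be the union of the components that meet the image of $f$. The inclusion $T''\to T$ is a local weak equivalence, so by (1) we may replace $T$ by $T''$. Now $f(\A^p)$ is a weak equivalence for $p\leq k$ and is surjective on $\pi_0$ for all $p$. In particular it is $(k+1-p)$-connected for all $p$. A map of simplicial spaces that is $(r-p)$-connected in each degree $p$ has $r$-connected realization \cite[Lemma 2.4]{ERW}.
\end{proof}

\section{Higher Gauge Theory}\label{sec:gauge}

We now specify the structure groups and their connections, and prove a Poincar\'e lemma with parameters. For infinitesimal simplices we follow \cite{Koc,BM01}.

\subsection{Groups of Lie Type}

\begin{definition}\label{def:lie}
A sheaf of groups $A$ on $\Cart$ is \textbf{of Lie type} if there is a homomorphism $L\to A$ from a simply connected Lie group whose kernel and whose sheaf of cosets are constant. An \textbf{$n$-group of Lie type} is a group object $\G$ of $\bH$ such that $B\G$ is $n$-truncated and the sheaves $\pi_1B\G,\dots,\pi_nB\G$ are of Lie type.
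\end{definition}

Every Lie group is of Lie type, with $L$ the universal cover of its identity component. Hence so is the string $2$-group \cite{SP}, whose homotopy sheaves are $\mathrm{Spin}(d)$ and $U(1)$. The definition also admits quotients by non-closed subgroups, which occur in the next lemma.

\begin{lemma}\label{lem:simplicial}
The homotopy sheaves of a simplicial Lie group are of Lie type.
\end{lemma}

\begin{proof}
By the Moore complex, each is the sheaf cokernel $A$ of a homomorphism of Lie groups $\partial\colon N\to Z$. This homomorphism is equivariant for conjugation by $Z$, which acts on $N$ through a degeneracy. So $\mathfrak b=\partial\mathfrak n$ is an ideal of $\mathfrak z$. Let $L$ be the simply connected group with Lie algebra $\mathfrak z/\mathfrak b$, and let $\tilde N,\tilde Z$ be the universal covers of the identity components.

The kernel of the surjective submersion $\tilde Z\to L$ is connected, and $\tilde N$ maps onto it by a submersion. Hence $\tilde Z\to A$ descends to $L\to A$. The sheaf of cosets is the constant sheaf $\pi_0Z/\partial\pi_0N$. A section of the kernel lifts locally to a map into $\tilde Z$ whose logarithmic derivative has values in $\mathfrak b$. That section is therefore locally constant, and so the kernel is a constant sheaf.
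\end{proof}

If $A$ is abelian, the commutator map of $L$ lands in a constant sheaf, so $L$ is a vector group. A truncated stack $\Phi$ with constant homotopy sheaves is constant, since the map from the constant stack $\Phi(\pt)$ induces isomorphisms on them. Consequently,
\begin{equation}\label{eq:LA}
K(L,j)\longrightarrow K(A,j)\quad\text{has constant fibre.}
\end{equation}
Here $j\geq1$, and $A$ is abelian if $j\geq2$. By (S2), Lemma \ref{lem:fibre}(3) and induction along the Postnikov tower, $B\G(S)$ is connected for every $\G$ of Lie type and every thickened Cartesian space $S$.

\subsection{Infinitesimal Simplices and Connections}

Let $V$ be a Cartesian space and $1\leq k\leq\infty$. In $C^\infty(V^{m+1})$, let $I_{ij}$ be the ideal of the locus $x_i=x_j$ and let $I$ be the ideal of the small diagonal. Let $V\lk{k}_m$ be the space defined by the ideal $\sum_{i<j}I_{ij}^2+I^{k+1}$, omitting the last term if $k=\infty$. Deleting and repeating points gives a simplicial object $V\lk{k}_\bullet$, natural in $V$. Its realization in $\Hth$ is denoted by $V\lk{k}$.

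In coordinates $y_i=x_i-x_0$ the relations from the $I_{ij}^2$ read $y_i^ay_j^b=-y_i^by_j^a$. So $V\lk{k}_m$ is a thickened Cartesian space, and sending $y_i^a$ to $dx^a\otimes e_i$ gives
\begin{equation}\label{eq:ring}
C^\infty(V\lk{k}_m)=\bigoplus_{p\leq k}\Omega^p(V)\otimes\Lambda^p\R^m .
\end{equation}
Smooth maps act on this ring by pullback of forms. Call a function with values in a Lie group $L$ \textbf{normalized} if it equals $1$ on all degenerate simplices. We use the following dictionary from \cite{Koc,BM01}, in which subscripts indicate the vertices at which a function is evaluated.

\begin{enumerate}[label=(I\arabic*)]
\item For $1\leq m\leq k$, the normalized functions $V\lk{k}_m\to L$ correspond to the forms $\omega\in\Omega^m(V,\mathfrak l)$, via $\exp\bigl(\frac1{m!}\omega_{x_0}(y_1,\dots,y_m)\bigr)$. For $m>k$ they are trivial. If $L$ is abelian, the coboundary is $d$, or $d\log$ in degree zero.
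\item If $a$ corresponds to the $1$-form $A$ and $g\colon V\to L$, then $g_0a_{01}g_1^{-1}$ corresponds to $\Ad_gA-dg\,g^{-1}$. For $k\geq2$, the function $a_{01}a_{12}a_{02}^{-1}$ corresponds to $dA+\frac12[A\wedge A]$.
\end{enumerate}
The same holds on $V\lk{k}_\bullet\times U$, with forms along $V$ that depend smoothly on a parameter in $U$.

\begin{definition}\label{def:conn}
For $\G$ of Lie type and a diffeological space $X$, set
\[
B^\nabla_k\G(V)=\Map(V\lk{k},B\G),\qquad
\Conn_k(X,\G)=\Map(X,B_k^\nabla\G)=\holim_{V\to X}B^\nabla_k\G(V).
\]
The limit runs over the plots of $X$ with Cartesian domain.
\end{definition}

The presheaf $B^\nabla_k\G$ is a stack, because a good cover of $V$ induces a cover of each $V_m\lk{k}$.

\begin{example}\label{ex:abelian}
By (S2) and (I1), $H^*_\infty(V\lk{k},\cO)$ is the cohomology of the truncated de Rham complex $\Omega^{\leq k}(V)$. Likewise, if $B\G=K(U(1),n)$, then $B^\nabla_k\G$ is the Dold--Kan image of $\cD_k[n]$. Hence $\pi_i\Conn_k(X,\G)=\mathbb H^{n-i}(X,\cD_k)$. For a manifold $M$, the group $\mathbb H^k(M,\cD_k)$ is $\hat H^{k+1}(M;\Z)$ \cite[Section 1.5]{Bry}.
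\end{example}

\begin{example}\label{ex:lie}
For a Lie group $L$, the space $B^\nabla_kL(V)$ is the groupoid of normalized $1$-cocycles on $V\lk{k}_\bullet$. By (I2) it is the groupoid of forms in $\Omega^1(V,\mathfrak l)$ and gauge transformations if $k=1$. It is the full subgroupoid of flat forms if $k\geq2$.
\end{example}

\begin{proposition}\label{prop:poincare}
For Cartesian spaces $P$ and $U$ and any $\G$ of Lie type, the projection $P\lk{\infty}\times U\to U$ is a $B\G$-equivalence.
\end{proposition}

\begin{proof}
For $K(\cO,j)$ this is the Poincar\'e lemma with parameters. For $BL$ it is the following fact: a smooth family of flat forms on $P$ equals $g^{-1}d_Pg$ for some $g\colon P\times U\to L$, and the stabilizer of the zero form is $C^\infty(U,L)$.

Both objects have trivial shape, so \eqref{eq:LA} and Lemma \ref{lem:fibre}(3) give the claim for $K(A,j)$ with $A$ of Lie type. Each Postnikov stage of $B\G$ has connected value on $U$. The general case thus follows by induction from Lemma \ref{lem:fibre}(2).
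\end{proof}

\section{Skeletal Diffeologies and Parallel Transport}\label{sec:transport}

The goal of this section is Theorem \ref{thm:A}(1) and the implication (a)$\Rightarrow$(b). From now on $1\leq k<\infty$.

An $n$-simplex of $\X_k(U)$ is a smooth map $\sigma\colon\A^n\times U\to X$ which, locally on $\A^n$, has the form
\begin{equation}\label{eq:thin}
\sigma(x,u)=g(q(x),u),\qquad q\colon O\to\R^k,\quad g\colon\R^k\times U\to X,
\end{equation}
with $O\subset\A^n$ open. We call such simplices \textbf{thin}. Note that $q$ does not depend on $u$. Every simplex of dimension at most $k$ is thin. We identify $\A^n$ with $\R^n$, with vertices $0,e_1,\dots,e_n$, and write $\Delta^n$ for their convex hull.

\subsection{Reduction to Cartesian Spaces}

\begin{proposition}\label{prop:local}
The natural map $\hocolim_{V\to X}\V_k\to\X_k$ is objectwise $(k+1)$-connected for every diffeological space $X$. It is a local weak equivalence if $X$ is a manifold.
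\end{proposition}

\begin{proof}
Put $T_X(P,U)=C^\infty(P,D(U,X)_k)$, so that $\X_k(U)=S_e(T_X(-,U))$. Fix $U$ and consider the map of simplicial presheaves
\[
\hocolim_{V\to X}T_V(-,U)\longrightarrow T_X(-,U).
\]
If $\dim P\leq k$, then $T_X(P,U)=X(P\times U)$, and similarly for $V$. The map is then a weak equivalence at $P$, because the presheaf $X$ is the homotopy colimit of its plots. The map is also locally surjective: the section \eqref{eq:thin} is the image of $q\times\mathrm{id}$ under the plot $g\colon V=\R^k\times U\to X$. Lemma \ref{lem:conn}(2) gives the first claim.

For the second claim, let $\{O_i\}$ be a good cover of a manifold $M$. We show that
\begin{equation}\label{eq:codescent}
\hocolim_{[r]\in\Delta^{\mathrm{op}}}\coprod_{i_0,\dots,i_r}(\mathbb O_{i_0\cdots i_r})_k\longrightarrow\M_k
\end{equation}
is a local weak equivalence. Take a stalk in the variable $U$. Since $S_e$ commutes with homotopy colimits, Lemma \ref{lem:conn}(1) allows us to take a stalk in $P$ as well.

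The double stalk of $T_M$ is the set of germs at $(0,0)$ of maps of the form \eqref{eq:thin}. For $O\subset M$ open, the double stalk of $T_O$ is the subset of germs whose value at $(0,0)$ lies in $O$, since we may shrink the domain of $g$ around $(q(0),0)$. The fibre of the \v Cech construction over a germ is therefore the full simplex on a non-empty set of indices. It is contractible, which proves \eqref{eq:codescent}.

By \eqref{eq:codescent} for Cartesian spaces, the functor $X\mapsto\hocolim_{V\to X}\V_k$ descends to a colimit-preserving functor on $\bH$. Its value on $M$ is then the left side of \eqref{eq:codescent}.
\end{proof}

Consequently, the restriction map
\begin{equation}\label{eq:restrict}
\Map(\X_k,F)\longrightarrow\holim_{V\to X}\Map(\V_k,F)
\end{equation}
is a weak equivalence if the stack $F$ is $k$-truncated or if $X$ is a manifold.

\subsection{The Transport Map}

Let $V$ be a Cartesian space, identified with $\R^N$ when convenient. We record two properties of $\V_k$.

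\begin{enumerate}[label=(V\arabic*)]
\item The map $\V_k\to\pt$ is objectwise $k$-connected, because $\V_k(U)$ has the same $k$-skeleton as the contractible complex $S_e(D(U,V))$.
\item The object $\V_k$ has trivial shape. Indeed, multiplying a thin simplex by a function of $u$ keeps it thin. So each presheaf $\V_k(-)_n$ is smoothly contractible, and smoothly homotopic maps agree up to homotopy after applying $\Map(-,K)$ with $K$ constant.
\end{enumerate}

\begin{construction}\label{con:tra}
Let $\mathcal I_V$ be the category of elements of the presheaf $\V_k$ on $\Delta\times\Cart$. Its objects are the thin simplices $\sigma\colon\A^n\times U\to V$, and $\hocolim_{\mathcal I_V}U\simeq\V_k$. A thin simplex induces a simplicial map $(\A^n)\lk{\infty}_\bullet\times U\to V\lk{\infty}_\bullet$. On the rings \eqref{eq:ring} this map is the pullback of forms along $\A^n$. By \eqref{eq:thin} it kills all forms of degree greater than $k$, so it factors through $V\lk{k}_\bullet$. We obtain a span in $\Hth$, natural in $V$:
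\[
V\lk{k}\xleftarrow{\ p\ }Z_V:=\hocolim_{\mathcal I_V}\,(\A^n)\lk{\infty}\times U\xrightarrow{\ \pi\ }\V_k .
\]
By Proposition \ref{prop:poincare}, $\pi$ is a $B\G$-equivalence for every $\G$ of Lie type. \textbf{Parallel transport} on $V$ is the map
\[
\tra=(\pi^*)^{-1}p^*\colon B^\nabla_k\G(V)\longrightarrow\Map(\V_k,B\G).
\]
If $B\G$ is $k$-truncated or $X$ is a manifold, we define $\tra$ on $X$ by taking the limit over all plots and inverting \eqref{eq:restrict}.
\end{construction}

In words, a connection becomes flat on each thin simplex, and is trivialized there. Since $\pi$ is a colimit of maps between objects of trivial shape, (V2) shows that $Z_V$ has trivial shape too.

\begin{theorem}\label{thm:cart}
Let $\G$ be of Lie type, with $\pi_jB\G$ constant for $j>k$. Then $p\colon Z_V\to V\lk{k}$ is a $B\G$-equivalence for every Cartesian space $V$.
\end{theorem}

The proof is given at the end of this section, after two special cases.

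\subsection{Recovering the Curvature Form}

The next lemma plays the role of the differentiation arguments in \cite{SW11} and \cite[Section 5.2]{Sca}. We give a direct proof. Let $\Sd$ denote barycentric subdivision, defined on extended simplices by affine maps.

\begin{lemma}\label{lem:form}
Let $n=k+1$ and let $c\colon D(\A^n,V)\to\R$ be smooth. Suppose that $c$ vanishes on thin simplices and that $c(\Sd\,\sigma)=c(\sigma)$ for all $\sigma$. Then there is a form $\Theta\in\Omega^n(V)$ with $c(\sigma)=\int_{\Delta^n}\sigma^*\Theta$ for all $\sigma$.
\end{lemma}

\begin{proof}
\emph{The leading term.} Let $x\in V=\R^N$ and $\tau\colon\A^n\to\R^N$. The function $c(x+E\tau)$ of a diagonal matrix $E$ vanishes whenever at most $k$ entries of $E$ are non-zero, since the simplex is then thin. A monomial of degree at most $k$ involves at most $k$ entries. So the Taylor series at $E=0$ starts in degree $n$, and
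\begin{equation}\label{eq:Q}
c(x+\varepsilon\tau)=\varepsilon^nQ(x,\tau,\varepsilon)
\end{equation}
with $Q$ smooth in all its arguments.

If $\tau$ is linear with columns $v_1,\dots,v_n$, then $Q(x,\tau,0)$ is a homogeneous polynomial of degree $n$ in the $v_i$. It vanishes when they are linearly dependent, and is therefore multilinear and alternating. Write it as $\Theta_x(v_1,\dots,v_n)/n!$. The integral of $\Theta$ also satisfies the hypotheses of the lemma. After subtracting it, we may assume that $Q(x,\tau,0)=0$ for linear $\tau$, and we must show that $c=0$.

\emph{An estimate for small simplices.} Fix $\sigma$. For $z\in\R^n$ and an $n\times n$ matrix $B$, put $f(z,B)=c(t\mapsto\sigma(z+Bt))$. By Hadamard's lemma, $\sigma(z+\varepsilon Bt)=\sigma(z)+\varepsilon\tau_\varepsilon(t)$ for a smooth family $\tau_\varepsilon$ with $\tau_0$ linear. So \eqref{eq:Q} gives $f(z,\varepsilon B)=o(\varepsilon^n)$.

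Moreover, $f(z,B)=0$ if $\det B=0$. For orthogonal matrices $R_1,R_2$, Hadamard's lemma thus gives
\[
f\bigl(z,R_1\,\mathrm{diag}(s_1,\dots,s_n)R_2\bigr)=s_1\cdots s_n\,\tilde f(z,R_1,R_2,s)
\]
with $\tilde f$ smooth. Taking all $s_i=\varepsilon$ shows that $\tilde f(z,R_1,R_2,0)=0$. By the singular value decomposition and compactness, there is a constant $C$ with
\[
|f(z,B)|\leq C\,|\det B|\,\|B\|\qquad\text{for }z\in\Delta^n,\ \|B\|\leq1 .
\]

\emph{Conclusion.} After $r$ subdivisions we have $c(\sigma)=\sum_i\pm f(z_i,B_i)$, where $z_i\in\Delta^n$ and $\sum_i|\det B_i|=1$. Since $\max_i\|B_i\|\to0$ as $r\to\infty$, it follows that $c(\sigma)=0$.
\end{proof}

\begin{proposition}\label{prop:real}
The map $p$ is a $K(\cO,j)$-equivalence for $j\leq k$.
\end{proposition}

\begin{proof}
We must show that transport $H^m(\Omega^{\leq k}(V))\to H^m_\infty(\V_k,\cO)$ is bijective for $m\leq k$. For $m<k$ both sides are the cohomology of the point, by the Poincar\'e lemma and (V1). Also by (V1), the reduced homology presheaves of $\V_k$ vanish below degree $k$. Hence
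\[
H^k_\infty(\V_k,\cO)=\mathrm{Hom}(H_k(\V_k),\cO).
\]

For fixed $U$, Construction \ref{con:tra} gives the zigzag
\[
\Omega^{\leq k}(V)\longrightarrow\holim_\sigma\Omega^\bullet(\A^n\times U/U)\xleftarrow{\ \simeq\ }\holim_\sigma C^\infty(U)
\]
over the simplices $\sigma$ of $\V_k(U)$. Integration over the faces of $\Delta^n$ is a natural quasi-isomorphism from $\Omega^\bullet(\A^n\times U/U)$ to the simplicial cochains of $\Delta^n$ with coefficients in $C^\infty(U)$, and it preserves constants. So, up to a universal sign, transport sends $\omega\in\Omega^k(V)$ to the homomorphism $z\mapsto\int_z\omega$. If this homomorphism vanishes, then $d\omega=0$ by Stokes' theorem, and $\omega$ is exact. This proves injectivity.

Now let $h\colon H_k(\V_k)\to\cO$ be given. The boundary of any smooth family of $(k+1)$-simplices is a family of thin $k$-cycles. So $c(\sigma)=h[\partial\sigma]$ is a smooth function on $D(\A^{k+1},V)$, and it vanishes on thin simplices. Let $T$ be the usual affine chain homotopy with $\mathrm{id}-\Sd=\partial T+T\partial$. Then
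\[
\partial\sigma-\partial\,\Sd\,\sigma=\partial T\partial\sigma .
\]
Each simplex of $T\partial\sigma$ factors through a face of $\sigma$ and is therefore thin. Hence $c(\Sd\,\sigma)=c(\sigma)$, and Lemma \ref{lem:form} gives $c=\int\Theta$.

As $c$ vanishes on boundaries, $\Theta$ is closed, say $\Theta=d\omega$. Every $k$-cycle bounds in $S_e(V)$, so $h=\int\omega$ on $H_k(\V_k(\pt))$. Sections of $\cO$ are determined by their values at points, so the equality holds over every $U$.
\end{proof}

\subsection{Recovering the Connection Form}

The case $k=1$ of the next result is the classical argument of \cite{Bar,CP}, adapted to $\V_1$.

\begin{proposition}\label{prop:group}
For a Lie group $L$, the map $p$ is a $BL$-equivalence.
\end{proposition}

\begin{proof}
If $k\geq2$, both mapping spaces are equivalent to $BL(\pt)$ through the constant maps. This follows from Example \ref{ex:lie}, Proposition \ref{prop:poincare} and (V1).

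Let $k=1$. The presheaf of vertices of $\V_1$ is $V$, over which all $L$-bundles are trivial. So $\Map(\V_1,BL)$ is the action groupoid of $C^\infty(V,L)$ on the smooth maps $c\colon D(\A^1,V)\to L$ that satisfy
\[
c(d_1\sigma)=c(d_2\sigma)\,c(d_0\sigma)
\]
for every thin triangle $\sigma$. Transport sends a form $A$ to $c_A(\gamma)=g(0)^{-1}g(1)$, where $g^{-1}dg=\gamma^*A$, and it is the identity on gauge transformations. It remains to see that $A\mapsto c_A$ is bijective.

Any cocycle $c$ equals $1$ on constant paths. So the derivative at $v=0$ of $v\mapsto c(t\mapsto x+tv)$ defines a $1$-form $A$. For $c=c_{A'}$ this form is $A'$, which proves injectivity.

Given a path $\gamma$, put $g(s)=c(t\mapsto\gamma(st))$. A triangle that factors through $\gamma$ is thin, so
\[
g(s+\varepsilon)=g(s)\,c\bigl(t\mapsto\gamma(s+\varepsilon t)\bigr).
\]
Write $\gamma(s+\varepsilon t)=\gamma(s)+\varepsilon\tau_\varepsilon(t)$, where $\tau_0(t)=t\gamma'(s)$. The function $c(\gamma(s)+\varepsilon\tau_\eta)$ equals $1$ for $\varepsilon=0$ and all $\eta$. Its derivative at the origin along $\varepsilon=\eta$ is therefore $A(\gamma'(s))$. Thus $g^{-1}dg=\gamma^*A$ and $g(0)=1$, which means $c=c_A$.
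\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cart}]
Write $F=B\G$, and let $F_{\leq j}$ be its Postnikov stages. The source and target of $p$ have trivial shape, and $F\to F_{\leq k}$ has constant fibre. By Lemma \ref{lem:fibre}(3) it suffices to treat $F_{\leq k}$.

We show by induction that $p$ is an $F_{\leq j}$-equivalence for $j\leq k$, the case $j=0$ being trivial. Consider the fibre sequence
\[
K(\pi_jF,j)\longrightarrow F_{\leq j}\longrightarrow F_{\leq j-1}.
\]
By Propositions \ref{prop:real} and \ref{prop:group}, together with \eqref{eq:LA} and Lemma \ref{lem:fibre}(3), $p$ is a $K(\pi_jF,j)$-equivalence. By the induction hypothesis and (V1),
\[
\Map(V\lk{k},F_{\leq j-1})\simeq\Map(\V_k,F_{\leq j-1})\simeq F_{\leq j-1}(\pt),
\]
and this space is connected. Lemma \ref{lem:fibre}(2) completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and of (a)$\Rightarrow$(b)$\Rightarrow$(c)]
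By Theorem \ref{thm:cart}, transport is a weak equivalence on every Cartesian space. Take the homotopy limit over the plots of $X$ and apply \eqref{eq:restrict}. The implication (b)$\Rightarrow$(c) is trivial.
\end{proof}

\section{Crossed Modules}\label{sec:crossed}

To deduce Theorem \ref{thm:B}, we compare $\M_{1,2}$ with $\M_2$, and then our connections with those of Schreiber--Waldorf.

\begin{proposition}\label{prop:M12}
The inclusion $\M_2\to\M_{1,2}$ given by maps that are constant in the first variable is objectwise bijective on $\pi_i$ for $i\leq2$.
\end{proposition}

\begin{proof}
Fix $U$ and put $Y=D(U,M)_2$. Define a simplicial presheaf by $T(P)_n=C^\infty(P,D(\A^n,Y)_1)$. Then $S_e(T)=\M_{1,2}(U)$ and $T(\pt)=S_e(Y)=\M_2(U)$. Let $T'$ be the constant presheaf with value $S_e(Y)$, and put $\tilde T(P)=S_e(D(P,Y))$. There are inclusions $T'\subset T\subset\tilde T$.

Contracting $P$ shows that $T'\to\tilde T$ is an objectwise weak equivalence. Hence $S_e(T')\to S_e(T)$ is injective on all homotopy groups.

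If $\dim P\leq1$, then $T(P)=\tilde T(P)$, so $T'\to T$ is a weak equivalence at $P$. A vertex of $T(P)$ is locally of the form $g\circ q$ with $q\colon P\to\R$ and $g\colon\R\to Y$. The map $(x,t)\mapsto g(t\,q(x))$ is an edge of $T(P)$ that joins it to a constant. By Lemma \ref{lem:conn}(2), the map $S_e(T')\to S_e(T)$ is $2$-connected. Together with injectivity this proves the claim.
\end{proof}

Let $\fG=(t\colon H\to G)$ be a Lie crossed module, with action written as ${}^gh$ or $\triangleright$. By Lemma \ref{lem:simplicial} it is a $2$-group of Lie type. In \cite{SW11}, a $2$-groupoid $Z^2_V(\fG)$ is defined as follows.
\begin{itemize}
\item Objects are pairs $A\in\Omega^1(V,\mathfrak g)$, $B\in\Omega^2(V,\mathfrak h)$ with $dA+\frac12[A\wedge A]=t_*B$.
\item A morphism $(A,B)\to(A',B')$ is a pair $g\colon V\to G$, $\varphi\in\Omega^1(V,\mathfrak h)$ with
\[
A'+t_*\varphi=\Ad_gA-dg\,g^{-1},\qquad
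B'+d\varphi+A'\triangleright\varphi+\tfrac12[\varphi\wedge\varphi]={}^gB .
\]
Composition is $(g_2,\varphi_2)\circ(g_1,\varphi_1)=(g_2g_1,{}^{g_2}\varphi_1+\varphi_2)$.
\item A $2$-morphism $(g,\varphi)\Rightarrow(g',\varphi')$ is a map $h\colon V\to H$ with $g'=t(h)g$ and
\[
\varphi'+(A'\triangleright h)h^{-1}=\Ad_h\varphi-dh\,h^{-1}.
\]
These compose as in $\fG$.
\end{itemize}
The theorem we need from \cite[Section 4]{SW13} states that isomorphism classes of transport $2$-functors on $M$ with $B\fG$-structure correspond bijectively to classes of differential $\fG$-cocycles. These are the descent data for $Z^2(\fG)$ on open covers of $M$, up to equivalence and refinement.

The next computation is in the style of \cite{BM05}.

\begin{lemma}\label{lem:SW}
There is a weak equivalence $B^\nabla_2\fG(V)\simeq Z^2_V(\fG)$, natural in $V$.
\end{lemma}

\begin{proof}
Let $S$ be a thickened Cartesian space. The space $B\fG(S)$ is connected, and its loop space is $G(S)\hq H(S)$ because $H$-bundles on $S$ are trivial. So $B\fG(S)$ is the one-object $2$-groupoid of the crossed module $H(S)\to G(S)$.

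The homotopy limit of a cosimplicial $2$-groupoid is its $2$-groupoid of descent data \cite{Pra}, and the data may be taken normalized. We write them out for $V\lk{2}_\bullet$. An object consists of normalized functions $a_{01}\in G$ and $b_{012}\in H$ with
\[
a_{01}a_{12}=t(b_{012})a_{02},\qquad b_{012}b_{023}={}^{a_{01}}b_{123}\,b_{013}.
\]
The ratio of the two sides of the second equation is normalized on $V\lk{2}_3$, so this equation holds automatically by (I1). By (I2), the first equation is the condition on $(A,B)$.

A morphism consists of $g\colon V\to G$ and a normalized $f_{01}\in H$, corresponding to $\varphi$, such that
\[
g_0a_{01}g_1^{-1}=t(f_{01})a'_{01},\qquad
f_{01}\,{}^{a'_{01}}f_{12}\,b'_{012}={}^{g_0}b_{012}\,f_{02}.
\]
The first equation translates by (I2). For the second, note that $I^3=0$, so a function congruent to $1$ modulo $I^2$ commutes with, and acts trivially on, one congruent to $1$ modulo $I$. Apply (I2) to the function $(f,a')$ with values in $H\rtimes G$. It shows that $f_{01}\,{}^{a'_{01}}f_{12}\,f_{02}^{-1}$ corresponds to $d\varphi+A'\triangleright\varphi+\frac12[\varphi\wedge\varphi]$, which gives the equation for $B'$. Morphisms compose by $(g,f)\circ(\tilde g,\tilde f)=(g\tilde g,{}^{g_0}\tilde f\,f)$, as required.

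Finally, a $2$-morphism is a map $h\colon V\to H$ with $g'=t(h)g$ and $f'_{01}=h_0f_{01}\,{}^{a'_{01}}h_1^{-1}$. Expanding to first order gives the equation for $\varphi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $B^\nabla_2\fG$ is a stack, $\Conn_2(M,\fG)$ is its space of descent data on any good cover of $M$. Good covers are cofinal, so Lemma \ref{lem:SW} and the theorem quoted from \cite{SW13} give $\pi_0\Conn_2(M,\fG)\cong\hat H^2(M,\fG)$. Theorem \ref{thm:A}(1) identifies this set with $H^1_\infty(\M_2,\fG)$. As $B\fG$ is $2$-truncated, Proposition \ref{prop:M12} gives the second bijection.
\end{proof}

\section{The Entropy Classes}\label{sec:entropy}

We now construct cocycles of degree $k+1$ that come from no connection. Each is the coboundary of a cochain that is not smooth, although its coboundary is smooth on thin families. Formula \eqref{eq:entropy} below resembles the Godbillon operator of a foliation \cite{HH}, but we use no result from that theory.

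\subsection{Constructing the Cocycle}

Choose a Riemannian metric on $M$ and let $\alpha\in\Omega^k(M)$. For $\tau\colon\A^k\to M$ put
\[
J_\tau=|\partial_1\tau\wedge\cdots\wedge\partial_k\tau|,\qquad
b_\alpha(\tau)=\int_{\Delta^k}\log(J_\tau)\,\tau^*\alpha .
\]
Here and below, a logarithm times a form is set to zero where the argument of the logarithm vanishes. The integrand is continuous, since locally $|\tau^*\alpha|\leq CJ_\tau$.

\begin{lemma}\label{lem:smooth}
For a thin family $\sigma\colon\A^{k+1}\times U\to M$, the function $e_\alpha(\sigma)\colon u\mapsto b_\alpha(\partial\sigma_u)$ is smooth. It does not depend on the metric, and it is natural under smooth maps of manifolds.
\end{lemma}

\begin{proof}
Cover $\Delta=\Delta^{k+1}$ by finitely many open sets $O_a$ on which $\sigma_u=g_{a,u}\circ q_a$ as in \eqref{eq:thin}. Choose $\phi_a\in C^\infty_c(O_a)$ with $\sum_a\phi_a=1$ near $\Delta$. Write
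\[
\nu_a=q_a^*\vol,\qquad g_{a,u}^*\alpha=f_a(-,u)\,\vol,\qquad
\beta_a=\log(J_{g_{a,u}})\,g_{a,u}^*\alpha ,
\]
where $\vol$ is the standard volume form of $\R^k$. On $O_a$, the form $\eta=\sigma_u^*\alpha$ equals $f_a(q_a,u)\,\nu_a$.

On the $i$th face of $\Delta$, let $\xi$ be the image of $e_1\wedge\cdots\wedge e_k$ under the face map. The Jacobian of $d_i\sigma_u$ is $|\nu_a(\xi)|\cdot(J_{g_{a,u}}\circ q_a)$, so
\[
b_\alpha(\partial\sigma_u)=\sum_a\int_{\partial\Delta}\phi_a\log|\nu_a(\xi)|\,\eta+\sum_a\int_{\partial\Delta}\phi_a\,q_a^*\beta_a .
\]
The form $\beta_a$ is continuous and of top degree on $\R^k$. It is a locally uniform limit of smooth forms, all of which are closed. Stokes' theorem therefore gives
\[
\int_{\partial\Delta}\phi_a\,q_a^*\beta_a=\int_\Delta d\phi_a\wedge q_a^*\beta_a .
\]
Let $\lambda$ be the operator norm of $\Lambda^kd\sigma_u$, taken with the Euclidean metric on $\A^{k+1}$. On $O_a$ we have $\lambda=|\nu_a|\cdot(J_{g_{a,u}}\circ q_a)$, and so
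\[
q_a^*\beta_a=\log(\lambda)\,\eta-\log|\nu_a|\,\eta .
\]
The first term does not depend on $a$, and it drops out because $\sum_ad\phi_a=0$ on $\Delta$. Thus
\begin{equation}\label{eq:entropy}
b_\alpha(\partial\sigma_u)=\sum_a\Bigl(\int_{\partial\Delta}\phi_a\log|\nu_a(\xi)|\,\eta-\int_\Delta\log|\nu_a|\,d\phi_a\wedge\eta\Bigr).
\end{equation}
Each integrand is the smooth function $f_a(q_a,u)$ times a continuous form that does not depend on $u$. This proves smoothness. The right side involves only the $q_a$, the $\phi_a$ and $\sigma_u^*\alpha$, which proves the other two claims.
\end{proof}

So $e_\alpha$ is a map of presheaves $\M_k(-)_{k+1}\to\cO$, linear in $\alpha$. It is a cocycle because it is a coboundary at each point $u$. It therefore defines classes
\[
[e_\alpha]\in H^{k+1}_\infty(\M_k,\cO),\qquad[\exp2\pi ie_\alpha]\in H^{k+1}_\infty(\M_k,U(1)).
\]

\begin{lemma}\label{lem:nonzero}
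If $M=\R^k$ and $\alpha=\vol$ near the origin, then both classes are non-zero.
\end{lemma}

\begin{proof}
Use the Euclidean metric and fix a small $\delta>0$. For $r\in U=(-1,1)$, let $w_r$ be the affine $(k+1)$-simplex with vertices
\[
0,\ \delta e_1,\ \dots,\ \delta e_k,\ r\delta e_1 .
\]
Each single $w_r$ is thin, because $M=\R^k$. The boundaries $\partial w_r$ form a $k$-cycle of $\M_k(U)$, because all families of $k$-simplices are thin.

Up to one common sign, three faces of $w_r$ contribute to $\partial w_r$ with the signed Jacobians $\delta^k$, $-r\delta^k$ and $-(1-r)\delta^k$. The other faces have Jacobian zero. Hence
\begin{equation}\label{eq:shannon}
e_\alpha(w_r)=\pm\frac{\delta^k}{k!}\bigl(r\log|r|+(1-r)\log(1-r)\bigr).
\end{equation}
This function of $r$ is continuous, but not differentiable at $0$.

Consider the complex of abelian presheaves
\[
C=\Bigl[\,\bigoplus_{r\in U}\Z[\pt]\longrightarrow\Z[U]\,\Bigr]
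\]
in degrees $k+1$ and $k$, where the $r$th summand maps to the point $r$. The simplices $w_r$ and the cycle $\partial w$ define a chain map $C\to\Z[\M_k]$. Let $A$ be $\cO$ or $U(1)$. It has no higher cohomology on $U$ or on $\pt$, so
\[
\mathrm{Ext}^{k+1}(C,A)=\{\text{all maps }U\to A(\pt)\}\,/\,A(U).
\]
Our two classes pull back to the function \eqref{eq:shannon} and to its exponential. Neither is smooth.
\end{proof}

\subsection{The Exact Range}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Parallel transport followed by restriction to the vertices $M\to\M_k$ is the forgetful map
\[
\mathbb H^{k+1}(M,\cD_k)\longrightarrow H^{k+1}_\infty(M,U(1))\cong H^{k+2}(M;\Z).
\]
This map is bijective because the sheaves $\Omega^p$ are fine. So transport is injective, and its image is the first summand.

It remains to show that $[\exp2\pi ie_\alpha]$ is not in this image if $\alpha\neq0$. Choose a small $k$-disc in $M$ on which $\alpha=f\,\vol$ with $f$ nowhere zero, and replace its first coordinate by $\int_0^{x_1}f$. This yields a smooth map $h\colon\R^k\to M$ with $h^*\alpha=\vol$ near the origin. By Lemmas \ref{lem:smooth} and \ref{lem:nonzero}, our class has non-zero pullback along $h$. Every class in the image of transport has zero pullback, since $\mathbb H^{k+1}(\R^k,\cD_k)=0$.
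\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{thm:A}]
Let $V=\R^k$ and $F=B\G$. Assume that $p\colon Z_V\to V\lk{k}$ is an $F$-equivalence. Suppose that (a) fails, and let $j>k$ be maximal with $\pi_jF$ not constant. Write $F_{>i}$ for the fibre of $F\to F_{\leq i}$. By Theorem \ref{thm:cart} and Lemma \ref{lem:fibre}(1), $p$ is an $F_{>i}$-equivalence for all $i\leq k$.

If $j>k+1$, replace $F$ by $\Omega(F_{>1})$. This is again the delooping of a group of Lie type, $p$ is still an equivalence for it, and $j$ has dropped by one. So we may assume that $j=k+1$.

Put $A=\pi_{k+1}F$, and choose $L\to A$ as in Definition \ref{def:lie}. Then $L=\R^d$ with $d>0$, because $A$ is abelian and not constant. Both maps
\[
F_{>k}\longrightarrow K(A,k+1)\longleftarrow K(L,k+1)
\]
have constant fibres. By Lemma \ref{lem:fibre}(3), $p$ is a $K(L,k+1)$-equivalence. Hence
\[
H^{k+1}_\infty(\V_k,\cO)\cong H^{k+1}(\Omega^{\leq k}(V))=0,
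\]
which contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:A} decides, for every $n$-group of Lie type, whether $\M_k$ classifies its connections on all manifolds. We have not computed the groups $H^m_\infty(\M_k,U(1))$ for $m>k$. In particular, we do not know whether the injection of Theorem \ref{thm:C} is onto. Nor do we know whether the implication (a)$\Rightarrow$(b) holds over all diffeological spaces when $n>k$.

The entropy classes exist because the map $q$ in \eqref{eq:thin} may not vary with the parameter. If it could, the family $w_r$ would be thin, and \eqref{eq:shannon} would contradict smoothness. It is natural to ask whether that larger presheaf computes the hypercohomology of $\cD_k$ in all degrees.

Finally, we have matched Definition \ref{def:conn} with the usual notions for Lie groups, crossed modules and higher circle groups. We expect it to agree with the derived definition of \cite{BMNS} for all groups of Lie type, but we have not proved this.

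\end{document}
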